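# Feller's test for stochastic Volterra equations from one Dynkin identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondi and Pulido extended Feller's test for explosions to one-dimensional stochastic Volterra equations with $C^1$ kernels. We give a short, self-contained proof. The memory in the equation is a pull towards a weighted average of the past. Once this is seen, one application of Itô's formula to Feller's function gives both the necessary and the sufficient condition, with explicit bounds. We also show that the nondegeneracy hypothesis must be read in the way the original proof uses it, since otherwise both halves of the test are false.

## 1. The theorem

Let $I=(l,r)$ with $-\infty\le l<r\le\infty$, and let $x_0\in I$. Fix sequences $l_n\downarrow l$ and $r_n\uparrow r$ in $I$. Discarding finitely many terms, we assume $l_n<x_0<r_n$.

On a filtered probability space satisfying the usual conditions, let $W$ be a Brownian motion and let $X$ be a continuous adapted $[l,r]$-valued process with $X_0=x_0$. Write $S_n$ for the exit time of $X$ from $(l_n,r_n)$, and $S_-,S_+$ for the hitting times of $l,r$. Put $S=S_-\wedge S_+=\lim_n S_n$.

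Let $b,\sigma:I\to\mathbb R$ be Borel, with $\sigma$ locally bounded and $\int_0^{t\wedge S_n}|b(X_s)|\,ds<\infty$ a.s. for all $t,n$. We suppose that, for every $n$,

$$
X_t=x_0+\int_0^tK(t-s)\,dZ^n_s\quad(t\le S_n),\qquad
Z^n_t=\int_0^{t\wedge S_n}\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big).\tag{1}
$$

The stochastic convolution is taken in its continuous version. The hypotheses are as follows, where $*$ denotes convolution on $\mathbb R_+$.

* **(K)** $K\in C^1(\mathbb R_+)$, and $K*L=1$ a.e. for a locally finite measure $L\ge0$. The function $K'*L$ is nonpositive and nondecreasing.
* **(C)** $\sigma\ne0$ a.e., and $(1+|b|)/\sigma^2$ is locally integrable on $I$.
* **(Z)** Almost surely, $\sigma(X_t)\neq0$ for a.e. $t<S$. This is automatic if $\sigma$ has no zeros in $I$.

Put $k=K(0)$. Letting $t\downarrow0$ in $K*L=1$ gives $kL(\{0\})=1$. Hence $k>0$ and

$$a:=-K'(0)/k=-(K'*L)(0)\ge0 .$$

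For $c\in I$ and $m\in\mathbb R$, define

$$D(x)=\tfrac12k^2\sigma(x)^2,\qquad b_m(x)=kb(x)+a(m-x),$$

$$
v_{c,m}(x)=\int_c^x\!\int_c^y\exp\Big(\int_y^z\frac{b_m(u)}{D(u)}\,du\Big)\frac{dz}{D(z)}\,dy .\tag{2}
$$

This is Feller's function for the operator $D\partial_x^2+b_m\partial_x$. In the notation of [BP], $v_{c,m}(x)=v_c(x;-m)$.

**Theorem** ([BP, Theorems 6 and 7]). *Assume (K), (C), (Z), and fix $c\in I$.*

**Sufficiency.**

* *If $v_{c,l_n}(l_n)\to\infty$, then $\mathbb P(S=S_-<\infty)=0$.*
* *If $v_{c,r_n}(r_n)\to\infty$, then $\mathbb P(S=S_+<\infty)=0$.*

**Necessity.**

* *If $\mathbb P(S_-=\infty)=1$, then $v_{c,m}(l+)=\infty$ for every $m>x_0$.*
* *If $\mathbb P(S_+=\infty)=1$, then $v_{c,m}(r-)=\infty$ for every $m<x_0$.*

*In particular, the first two conditions on $v$ are together sufficient for $\mathbb P(S=\infty)=1$, and the last two are necessary for it.*

**About (Z).** Hypotheses 1–3 of [BP] amount to (K) and (C), together with $K\ge0$ and $K'\in BV_{\rm loc}$, which we do not use. Condition (Z) is not printed there, but it is used: a differential equation valid for a.e. $x$ is evaluated at $x=X_t$ for a.e. $t$. This requires $X$ to spend no time in any given Lebesgue null set. By (C) and the occupation time formula, that property is equivalent to (Z). Section 5 shows that **both halves of the theorem are false without (Z)**, even for $K\equiv1$. Apart from making (Z) explicit, we add no hypothesis.

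## 2. Previous work and what is new

For constant $K$ the theorem is Feller's test [F]; see [KS, Theorem 5.5.29], where $\sigma$ is assumed to have no zeros. The general theorem is due to Bondi and Pulido [BP], and theirs is the only proof of it that I know. Bourdon and Jeannin [BJ] and Friesen, Gerhold and Wiedermann [FGW] have since obtained further results for the square-root equation, including for singular kernels. Those results concern affine coefficients.

The proof in [BP] extends the one in [KS]. It derives a differential form of (1) from the stochastic convolution calculus of [ALP]. It then builds eigenfunctions $u=\sum_j u_j$ as series of iterated integrals, for drifts shifted differently on the two sides of $c$, and studies the discounted processes $e^{-t}u(X_t)$. For sufficiency it takes a lower limit of a sequence of such supermartingales. It returns to $v$ through the bounds $1+v\le u\le e^v$. Three auxiliary results, proved in an appendix, control the dependence on the parameters.

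**What is new is the proof in Section 3.**

1. Both halves follow from one identity, (5), for the function $v$ that appears in the statement. The eigenfunctions, their series and bounds, the discounting, the two-sided shifts and the limiting supermartingale are all eliminated.
2. The separate estimates of the memory term reduce to the fact that an average lies between the minimum and the maximum.
3. The differential form of (1) comes from one integration by parts and a pathwise computation. No stochastic Fubini theorem or result from Volterra theory is used.

The proof also gives the explicit bounds (6) and (7). The counterexamples of Section 5 correct the printed statement.

Several ideas are borrowed. Inverting (1) with $L$ comes from [ALP]. Equation (3) is a rearrangement of [BP, Lemma 1], which we reprove, and comparing the memory with a constant is the main idea of [BP]. Estimating exit times by Dynkin's formula and a Lyapunov function is classical; see [Kh] and [KS, §5.5.C].

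Beyond elementary stochastic calculus, the proof uses one textbook fact, which [BP] also uses.

**Itô's formula** [KS, Theorem 3.7.1 and Problem 3.7.3]. *Let $f\in C^1(I)$ have a locally absolutely continuous derivative, and let $U$ be a continuous semimartingale with values in a compact subinterval of $I$. Then $df(U)=f'(U)\,dU+\frac12f''(U)\,d\langle U\rangle$ for every Borel version of $f''$.*

## 3. Proof of the theorem

Replacing $X,W,b(x),\sigma(x)$ by $-X,-W,-b(-x),\sigma(-x)$ exchanges the endpoints and turns $v_{c,m}(x)$ into $v_{-c,-m}(-x)$. It therefore suffices to treat the endpoint $l$.

### Step 1. The memory is an average of the past

The function $K'*L$ is right-continuous, by dominated convergence. It starts at $-a$ and is nondecreasing and nonpositive. So there is a probability measure $\mu$ on $(0,\infty]$, arbitrary if $a=0$, with

$$(K'*L)(t)=-a+a\,\mu((0,t]).$$

We claim that, up to each time $S_n$,

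$$
dX_t=\big[kb(X_t)+a(M_t-X_t)\big]dt+k\sigma(X_t)\,dW_t,
\qquad M_t=\int X_{(t-u)^+}\,\mu(du).\tag{3}
$$

Let $Z=Z^n$ and $Y_t=\int_0^tK(t-s)\,dZ_s$. Integration by parts gives $Y=kZ+K'*Z$, first a.s. at each fixed time, and then at all times by continuity. Integrating gives $1*Y=K*Z$. Convolving with $L$ gives $1*(L*Y)=1*Z$, so $Z=L*Y$ a.e. Therefore

$$
Y_t-kZ_t=\big((K'*L)*Y\big)(t)=a\int_0^t\Big(\int_{(0,s]}Y_{s-u}\,\mu(du)-Y_s\Big)ds .
$$

Since $Y=X-x_0$ up to $S_n$, this is (3). As $\mu$ is a probability measure,

$$\min_{s\le t}X_s\le M_t\le\max_{s\le t}X_s .$$

### Step 2. The identity

Let $A$ be a primitive of $b_m/D$. By (2),

$$
v_{c,m}'(x)=-e^{-A(x)}\int_x^c\frac{e^{A(z)}}{D(z)}\,dz .\tag{4}
$$

Put $f(x)=v_{c,m}(x\wedge c)$. Then $f>0$ on $(l,c)$ and $f=0$ on $[c,r)$. Its derivative $f'$ is nonpositive and locally absolutely continuous, and

$$Df''+b_mf'=1_{(l,c)}\quad\text{a.e.}$$

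Choose the version of $f''$ for which this equation holds at every point where $\sigma\neq0$. By Itô's formula, (3) and (Z), every bounded stopping time $T\le S_n$ satisfies

$$
\boxed{\;\mathbb E f(X_T)=f(x_0)+\mathbb E\int_0^T\Big[1_{\{X_s<c\}}+a\,(M_s-m)\,f'(X_s)\Big]ds\;}\tag{5}
$$

The stochastic integral has mean zero because $\sigma f'$ is bounded on $[l_n,r_n]$.

### Step 3. Sufficiency

Let $n$ be so large that $l_n<c$, and use (5) with $m=l_n$ and $T=t\wedge S_n$. Up to $T$ we have $M_s\ge m$, so the integrand is at most $1$. Hence

$$
v_{c,l_n}(l_n)\;\mathbb P(X_{t\wedge S_n}=l_n)\le v_{c,l_n}(x_0\wedge c)+t\le v_{c,x_0}(x_0\wedge c)+t .\tag{6}
$$

The last inequality holds because, for $x\le c$, (2) is an integral over $x<y<z<c$ whose integrand is nondecreasing in $m$.

So if $v_{c,l_n}(l_n)\to\infty$, then $\mathbb P(X_{t\wedge S_n}=l_n)\to0$. On the event $\{S=S_-\le t\}$ we have $\max_{s\le S}X_s<r$, and hence $X_{t\wedge S_n}=l_n$ for all large $n$. By Fatou's lemma this event is null. Since $t$ is arbitrary, $\mathbb P(S=S_-<\infty)=0$.

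### Step 4. Necessity

Suppose that $v_{c,m}(l+)<\infty$ for some $m>x_0$, and pick $d\in(x_0,m\wedge r)$. By (4), the ratio

$$\frac{v'_{d,m}(x)}{v'_{c,m}(x)}=1+\frac{\int_c^de^A/D}{\int_x^ce^A/D}$$

stays bounded as $x\downarrow l$. Hence $f=v_{d,m}(\cdot\wedge d)$ also has $f(l+)<\infty$.

Let $\tau\le S$ be the exit time from $(l,d)$. Use (5) with $d$ in place of $c$ and $T=T_n=n\wedge S_n\wedge\tau$. Before $T_n$ we have $X_s<d$ and $M_s\le d<m$, so the integrand is at least $1$. Hence

$$f(x_0)+\mathbb E\,T_n\le\mathbb E f(X_{T_n})\le f(l+).$$

Since $T_n\uparrow\tau$, this shows that $\tau<\infty$ a.s. As $f(d)=0$, it follows that $f(X_{T_n})\to f(l+)1_{\{X_\tau=l\}}$ boundedly. Therefore

$$
\mathbb P(S=S_-<\infty)\ \ge\ \mathbb P(X_\tau=l)\ \ge\ \frac{v_{d,m}(x_0)+\mathbb E\,\tau}{v_{d,m}(l+)}\ >\ 0 .\tag{7}
$$

Thus $\mathbb P(S_-=\infty)<1$. This proves the theorem. $\blacksquare$

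## 4. A finite-horizon refinement

The same proof gives a sharper sufficient condition. Fix $t$ and let $\theta=\mu((t,\infty])$. For $s\le t\wedge S_n$, the average $M_s$ gives weight at least $\theta$ to $x_0$, so

$$M_s\ge m_n:=\theta x_0+(1-\theta)l_n .$$

Step 3 with $m=m_n\le x_0$ then shows that

$$v_{c,m_n}(l_n)\to\infty\quad\Longrightarrow\quad\mathbb P(S=S_-\le t)=0 .$$

For example, take $I=(0,\infty)$, $b(x)=\alpha+\beta x$ and $\sigma(x)=\nu\sqrt x$. Then $m_n\ge\theta x_0$ and $a\theta=|(K'*L)(t)|$. By (4), near $0$ the function $-v'_{c,\theta x_0}(x)$ is at least a positive multiple of $x^{-\gamma}$, where

$$\gamma=\frac{2\big(k\alpha+x_0\,|(K'*L)(t)|\big)}{k^2\nu^2}.$$

So $\gamma\ge1$ excludes exit at $0$ by time $t$. This recovers, for $x_0>0$, the time-dependent Feller condition of [FGW].

## 5. Condition (Z) cannot be dropped

This section is not needed for the proof. In both examples $K\equiv1$, so $L=\delta_0$, $a=0$, and $v_{c,m}$ does not depend on $m$. All the hypotheses printed in [BP] hold.

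**Necessity fails without (Z).** Take $I=(-1,1)$, $x_0=0$, $b=0$ and $\sigma(x)=|x|^{1/4}$, an instance of Girsanov's classical example of nonuniqueness. The process $X\equiv0$ solves (1) and has $S=\infty$. Yet $v_{0,m}(x)=\frac83|x|^{3/2}$ is bounded.

**Sufficiency fails without (Z).** Take $I=(0,2)$, $x_0=1$, $N=\{1/j:j\ge1\}$ and $b=-1_N$. Let

$$\sigma=0\ \text{ on }N,\qquad\sigma=\tfrac1j\ \text{ on }\big(\tfrac1{j+1},\tfrac1j\big),\qquad\sigma=1\ \text{ on }(1,2).$$

Since $b=0$ a.e. and $\sigma(z)\le2z$,

$$v_{1,m}(x)=2\int_x^1\frac{z-x}{\sigma(z)^2}\,dz\longrightarrow\infty\qquad(x\downarrow0).$$

So the sufficient condition holds at $0$. We construct a solution that nevertheless reaches $0$.

For each $j\ge1$ the equation

$$dR^j=j\,1_{\{R^j=0\}}\,dt+1_{\{R^j>0\}}\,dB^j,\qquad R^j_0=0,$$

has a nonnegative weak solution, the sticky reflecting Brownian motion [EP]. Take these solutions independent. By Itô's formula, $(R^j_t)^2+R^j_t/j-t$ is a local martingale. Hence the time $\eta_j$ at which $R^j$ first reaches $1/(j+1)$ satisfies $\mathbb E\,\eta_j\le2/j^2$.

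On $[0,\eta_j]$, the process $(1-R^j)/j$ goes from $1/j$ to $1/(j+1)$ and solves $dX=b(X)\,dt+\sigma(X)\,d(-B^j)$. Concatenate these pieces and their driving motions. The total duration $\sum_j\eta_j$ has finite mean. Afterwards, put $X=0$ and continue the driving motion with an independent Brownian motion. The resulting driver is a Brownian motion by Lévy's characterization, and $X$ is a continuous solution of (1) with $S=S_-=\sum_j\eta_j<\infty$ a.s.
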